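\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,array,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\II{\mathcal{I}}
\def\FF{\mathcal{F}}
\def\UU{\mathcal{U}}
\def\PT{\mathscr{P}}
\def\HS{\mathscr{H}}
\def\Fl{\mathfrak{Fl}}
\def\Gr{\mathbb{G}r(2,4)}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Quot}{Quot}

\begin{document}

\title{Canonical genus four curves without wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rezaee used Bridgeland stability to find the eight irreducible components of the moduli space of Pandharipande--Thomas pairs containing the canonical curves of genus four, and to describe the corresponding Hilbert scheme. We give a short proof of both results using only coherent sheaves. Bogomolov's inequality reduces the problem to curves containing a plane quintic, and the six components arising from such curves are read off from at most two equations between binary forms. A separate last step confirms Rezaee's expectation that the locus of plane sextics with six extra points is irreducible.
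\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The irreducible components of a Hilbert scheme of space curves are known in few cases, because non-reduced curves and extra points have to be controlled at the same time. Twisted cubics were treated in \cite{PS}, and elliptic quartics in \cite{CN} and, by wall-crossing, in \cite{GHS}. For canonical curves of genus four, Rezaee \cite{Rez}, building on \cite{Rez2}, followed a path in the space of Bridgeland stability conditions to describe both the Hilbert scheme and the space of stable pairs. Ma and Yang \cite{MY} have since applied that method to quintics of genus two.

We give a direct proof of the two main theorems of \cite{Rez}. Let $\HS=\mathcal{H}ilb^{6t-3}(\P^3)$. Let $\PT$ be the moduli space of stable pairs $s\colon\OO_{\P^3}\to\FF$ (Definition \ref{def:pair}) with $\mathrm{ch}(\FF)=(0,0,6,-15)$, that is, with Hilbert polynomial $6t-3$.

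\begin{thm}[{\cite[Theorem 1.1]{Rez}}; see Theorem \ref{thm:PT}]\label{main:PT}
The space $\PT$ has exactly eight irreducible components. Each is birational to a projective bundle, as follows.
\begin{center}\upshape\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|l|>{\raggedright\arraybackslash}p{7.6cm}|}
\hline
 & dim & fibre & base & general member\\ \hline
(1) & 24 & $\P^{15}$ & $|\OO_{\P^3}(2)|$ & a $(2,3)$-complete intersection\\
(2) & 28 & $\P^{17}$ & $\Gr\times\Fl_2$ & $D$ meeting $L$, with two points on $D$\\
(3) & 28 & $\P^{18}$ & $\UU\times\Fl_1$ & $D$ meeting $L$, with one point on each\\
(4) & 28 & $\P^{19}$ & $\Gr\times\Fl_1$ & $D$ disjoint from $L$, with one point on $D$\\
(5) & 28 & $\P^{19}$ & $(\UU\times_{\Gr}\UU)\times(\P^3)^\vee$ & $D$ meeting $L$, with two points on $L$\\
(6) & 28 & $\P^{20}$ & $\UU\times(\P^3)^\vee$ & $D$ disjoint from $L$, with one point on $L$\\
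(7) & 28 & $\P^{21}$ & $\Fl_2$ & a plane quartic together with a double structure on a line of its plane\\
(8) & 36 & $\P^{21}$ & $\Fl_6$ & a plane sextic with six points on it\\ \hline
\end{tabular}
\end{center}
In rows \textup{(2)--(6)} the curve is the union of a plane quintic $D$ and a line $L$ not in its plane.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{Rez}}; see Theorem \ref{thm:HS}]\label{main:HS}
The following are irreducible components of $\HS$:
\begin{enumerate}
\item $\HS_{CM}$, of dimension $24$, described by row \textup{(1)} above;
\item $\HS'_{CM}$, of dimension $28$, described by row \textup{(7)} above;
\item $\HS_1$, of dimension $30$, whose general member consists of a plane quintic, a line disjoint from it, and one floating point;
\item $\HS_2$, of dimension $32$, whose general member consists of a plane quintic, a line meeting it once, and two floating points;
\item $\HS_6$, of dimension $48$, whose general member is a plane sextic with six floating points.
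\end{enumerate}
Every point of $\HS$ outside the first four is a subscheme containing a plane sextic.
\end{thm}

The irreducibility of the whole locus of subschemes containing a plane sextic is left as an expectation in \cite{Rez}. We prove it in Proposition \ref{prop:H6}, so $\HS$ has exactly five components. That proposition is an addition and is not used for the two theorems.

\subsection*{Strategy of the proof}
A sextic curve of genus at least four is planar, is a limit of complete intersections, or contains a plane quintic with a residual line $L$ (Section \ref{sec:curves}). In the last case a stable pair is a solution of one or two equations between forms on $L$. For instance, if it has no points on the quintic $V(x,f)$, the equation is
\[
fa=xb\quad\text{on }L,\qquad \deg(x,a,f,b)=(1,2,5,6).
\]
Either $x$ divides $f$, or $x$ divides $a$, or $x=f=0$ on $L$, and these are the components (5), (6) and (7). The other cases are equally explicit (Section \ref{sec:eq}). For the Hilbert scheme it then remains to move at most two points off the curve (Section \ref{sec:points}).

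Besides the existence of the moduli spaces, the proofs of the two theorems quote three general results, stated in Section \ref{sec:background}. They use no stability conditions, no intermediate moduli spaces, and nothing from \cite{Rez,Rez2}.

Several of the ideas are borrowed. The classification in Section \ref{sec:curves} is essentially known from \cite{Har,MDP,Nol}. We reprove it by Reider's method \cite{Rei}; see \cite{Schl} for a related use of rank two sheaves. Lemma \ref{lem:split} extends to pairs the description of curves in \cite[\S\S2--3]{HaS}, and is the sheaf-theoretic counterpart of the three walls of \cite{Rez} that involve a line and a plane. Lemma \ref{lem:quot} adapts the way embedded points are detached along an auxiliary curve in \cite{CN}.

\subsection*{Notation}
\begin{center}
\begin{tabular}{rl}
$\OO$, $p_a$: & the structure sheaf of $\P^3$, and the arithmetic genus\\
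$\UU^{(i)}$: & the variety of lines with an effective divisor of degree $i$; $\UU=\UU^{(1)}$\\
$\Fl_k$: & the variety of planes with a subscheme of length $k$; $\Fl_0=(\P^3)^\vee$
\end{tabular}
\end{center}

\subsection*{Conventions}
We work over $\C$, and components carry their reduced structure. A \emph{curve} is a subscheme of $\P^3$ whose structure sheaf is pure of dimension one. Thus an inclusion of curves of equal degree is an equality. A \emph{floating point} is a reduced isolated point. To \emph{perturb} is to make an arbitrarily small change in the classical topology. We use freely that a family with constant Hilbert polynomial over a reduced base is flat, and that an injective morphism of varieties is birational onto the closure of its image.

\section{Bogomolov's inequality and stable pairs}\label{sec:background}

\begin{thm}[{Bogomolov, see \cite[Theorem 7.3.1]{HL}}]\label{thm:Bog}
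A torsion-free sheaf $G$ of rank two on $\P^3$ with $c_1(G)^2>4c_2(G)$ has a rank one subsheaf $G'$ with torsion-free quotient and $2c_1(G')>c_1(G)$.
\end{thm}

\begin{thm}[\cite{Fog}]\label{thm:Fog}
The Hilbert scheme of $k$ points in the plane is irreducible of dimension $2k$. Hence $\Fl_k$ is irreducible of dimension $2k+3$.
\end{thm}

\begin{defn}[\cite{PT1}]\label{def:pair}
A \emph{stable pair} $(\FF,s)$ is a pure one-dimensional sheaf $\FF$ with a section $s$ whose cokernel has finite length. The image of $s$ is $\OO_C$ for a curve $C$, the \emph{curve of the pair}.
\end{defn}

The subsheaf $\II_C\FF$ has finite support, so it is zero. If $(\FF,s)\in\PT$ has cokernel of length $n$, then $\deg C=6$ and $p_a(C)=4+n$. The same holds for the largest curve $C$ in a subscheme $Y\in\HS$, with $n=n(Y)$ the length of $\II_C/\II_Y$.

\begin{thm}[{\cite[Propositions B.5 and B.8]{PT2}}]\label{thm:plane}
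Stable pairs on a plane $P$, of degree $d$ and with cokernel of length $k$, are parametrized by the flags $Z\subset D\subset P$, where $D$ is a curve of degree $d$ and $Z$ has length $k$. The pair is obtained by applying $\mathcal{E}xt^1_P(-,\OO_P(-d))$ to $\II_{Z/D}\subset\OO_D$.
\end{thm}

We make this explicit for a quintic $D=V(x,f)$ in $P=V(x)$ and $k\le2$. If $k=1,2$, write $Z=V(x,u,v)$ with $\deg u=1$ and $\deg v=k$, and take $f=f_1u-f_2v$. Put
\[
M=\begin{pmatrix}f_1&f_2\\ v&u\end{pmatrix}\colon\ A=\OO(-4)\oplus\OO(k-5)\longrightarrow B=\OO\oplus\OO(k-4).
\]
If $k=0$, put $M=f\colon A=\OO(-5)\to B=\OO$.

\begin{lem}\label{lem:res}
The pair $(\bar\FF,\bar s)$ corresponding to $Z\subset D$ has the resolution
\[
0\to A(-1)\xrightarrow{(M,\,-x)}B(-1)\oplus A\xrightarrow{(x,\,M)}B\to\bar\FF\to0,
\]
and $\bar s$ is given by the first summand of $B$.
\end{lem}

\begin{proof}
For $k=0$ this is the Koszul resolution of $\OO_D$. For $k>0$, the $\OO_P$-module $\II_{Z/D}$ has generators $u,-v$ and relations $(f_1,f_2)$ and $(v,u)$. The inclusion into $\OO_D$ sends the first relation to the relation $f$ of $\OO_D$, and the second to zero. Dualizing gives $\bar\FF=\operatorname{coker}(M|_P)$, with $\bar s$ the first generator. As $M|_P$ is injective, tensoring $M$ with the resolution of $\OO_P$ gives the claim.
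\end{proof}

\section{Curves}\label{sec:curves}

For a curve $C$ and a linear form $x$, the \emph{residual} $R$ is defined by $\II_R=(\II_C:x)$. Since $\OO_R(-1)\cong x\OO_C$ is a subsheaf of $\OO_C$, the residual is a curve unless $C\subset V(x)$.

\begin{prop}\label{prop:curves}
A curve $C$ of degree $6$ with $p_a\ge4$ is of one of the following types:
\begin{enumerate}
\item[(a)] $C$ is a flat limit of $(2,3)$-complete intersections, and so $p_a=4$;
\item[(b)] the residual of $C$ with respect to some linear form $x$ is a line $L$;
\item[(c)] $C$ is a plane sextic, and so $p_a=10$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume that $C$ is not planar.

\emph{Case 1: $H^1(\OO_C(2))\neq0$.} This group is $H^2(\II_C(2))$, so Serre duality gives a non-split extension
\[
0\to\OO(-6)\to G\to\II_C\to0 .
\]
Here $c_1(G)=-6$ and $c_2(G)=6$. Theorem \ref{thm:Bog} gives an exact sequence
\[
0\to\II_W(-m)\to G\to\II_{W'}(m-6)\to0
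\]
with $m\le2$ and $\dim W,\dim W'\le1$. Writing $\deg$ for the degree of the one-dimensional part, we get
\[
m(6-m)+\deg W+\deg W'=c_2(G)=6 .
\]
So $m\ne2$. There is no non-zero map $\II_W(-m)\to\OO(-6)$, so the composite $\II_W(-m)\to\II_C$ is multiplication by a non-zero form of degree $m$. Hence $m$ is $0$ or $1$.

If $m=0$, then $C\subset W$ and $\deg W\le6$, so $\II_C/\II_W$ has finite length. Then $\Ext^1(\II_C,\OO(-6))$ injects into $\Ext^1(\II_W,\OO(-6))$. But our extension splits over $\II_W$, a contradiction. Thus $m=1$, $\deg W\le1$, and $x\II_W\subset\II_C$ for a linear form $x$. The residual lies in $W$, so it is a line.

\emph{Case 2: $H^1(\OO_C(2))=0$.} Then $H^1(\OO_C(3))=0$ too, so $h^0(\OO_C(2))\le9$ and $h^0(\OO_C(3))\le15$. Hence $h^0(\II_C(2))\ge1$ and $h^0(\II_C(3))\ge5$, and $C$ lies on a quadric and on a cubic that is not a multiple of it. If these are coprime, $C$ is their intersection. Otherwise they are $xy$ and $xq$, with $x,y$ linear and $y\nmid q$. The residual $R$ with respect to $x$ then lies in the conic $V(y,q)$. If $R$ is a line we have (b), so let $R=V(y,q)$.

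Put $P=V(x)$. By the sequence $0\to\OO_R(-1)\to\OO_C\to\OO_{C\cap P}\to0$, the Hilbert polynomial of $C\cap P$ is $4t+2-p_a$. This scheme contains a plane quartic, whose Hilbert polynomial is $4t-2$. So $p_a=4$, and $C\cap P$ is that quartic. We obtain
\[
0\to\II_R(-1)\xrightarrow{x}\II_C\to\OO_P(-4)\to0 .
\]
As $H^1(\II_R(3))=0$, we have $C=V(xy,xq,w)$ for a quartic form $w$. Moreover $w=\alpha y+\beta q$ for some forms $\alpha,\beta$, because $R\subset C$. Consider
\[
C_\varepsilon=V(xy+\varepsilon\beta,\ xq-\varepsilon\alpha,\ w).
\]
For small $\varepsilon\ne0$ this has dimension at most one. It is then a $(2,3)$-complete intersection, since $q(xy+\varepsilon\beta)-y(xq-\varepsilon\alpha)=\varepsilon w$. The flat limit as $\varepsilon\to0$ is contained in $C$ and has the same Hilbert polynomial, so it equals $C$.
\end{proof}

\section{Equations on the stable pairs side}\label{sec:eq}

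We now study pairs whose curve has type (b). Fix the line $L$, and write $P=V(x)$.

\begin{lem}\label{lem:split}
A stable pair $(\FF,s)$ whose curve has type \textup{(b)} fits into an exact sequence
\[
0\to\OO_L(j-1)\to\FF\to\bar\FF\to0 ,
\]
where $\bar\FF$ with the image $\bar s$ of $s$ is the pair of a flag $Z\subset D\subset P$ with $\deg D=5$. The section $xs$ is a non-zero form of degree $j$ on $L$, so $j\ge0$. If $Z$ has length $k$, then $\chi(\FF)=j+k-5$.
\end{lem}

\begin{proof}
Let $\bar\FF$ be the quotient of $\FF/x\FF$ by its largest subsheaf of finite length. The kernel of $\FF\to\bar\FF$ is pure, and outside a finite set it equals its subsheaf $x\OO_C\cong\OO_L(-1)$. By purity it is annihilated by $\II_L$, so it is a line bundle on $L$. The quotient is a stable pair of degree five on $P$, and Theorem \ref{thm:plane} applies.
\end{proof}

Suppose that $(\FF,s)\in\PT$, so that $j+k=2$, and use the notation of Lemma \ref{lem:res}. If $k=0$, then $a=xs$ and $b=fs$ are forms on $L$ of degrees $2$ and $6$, and
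\begin{equation}\label{eq:0}
fa=xb\qquad\text{on }L.
\end{equation}
If $k=1,2$, the second generator of $\bar\FF$ lifts to $s'\in H^0(\FF(4-k))$, since $H^1(\OO_L(j+3-k))=0$. Then
\[
a=xs,\qquad c=xs',\qquad b_1=f_1s+vs',\qquad b_2=f_2s+us'
\]
are forms on $L$ of degrees $j$, $j+4-k$, $j+3$ and $j+4-k$, and
\begin{equation}\label{eq:1}
f_1a=xb_1-vc,\qquad f_2a=xb_2-uc\qquad\text{on }L.
\end{equation}
In this case we put $b=fs=ub_1-vb_2$.

Regard all these forms as unknowns. Call a solution of \eqref{eq:0} or \eqref{eq:1} \emph{admissible} if $a\ne0$, if $V(x,f)$ is a curve and, for $k>0$, if $V(x,u,v)$ is finite. These are open conditions.

\begin{lem}\label{lem:converse}
Every admissible solution defines a point of $\PT$, depending algebraically on the solution. A solution obtained from a pair gives back that pair.
\end{lem}

\begin{proof}
The forms $(a,b)$, or $(a,c,b_1,b_2)$, define a map $B(-1)\oplus A\to\OO_L(j-1)$, and the equations say that it vanishes on $A(-1)$. By Lemma \ref{lem:res}, it is therefore a map from $K=\ker(B\to\bar\FF)$. Pushing out $0\to K\to B\to\bar\FF\to0$ along it gives an extension $\FF$ of $\bar\FF$ by $\OO_L(j-1)$, which is pure with Hilbert polynomial $6t-3$. The first summand of $B$ gives a section $s$. Its cokernel has finite length, because $\bar s$ generates $\bar\FF$ outside $Z$ and $xs=a\neq0$.

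The push-out is a cokernel, so it can be formed in families. If the solution comes from a pair, the push-out maps to that pair, isomorphically by the five lemma.
\end{proof}

\begin{defn}
A pair in $\PT$ is \emph{transverse} if its curve is $D\cup L$, for a quintic $D$ in a plane $P$ and a line $L\not\subset P$, and $s$ is surjective at the point $p=L\cap P$.

We let $\Sigma'\subset\PT$ be the set of pairs given, for some line $L$, by admissible solutions of \eqref{eq:0} in which $x$ and $f$ vanish on $L$, and $a,b$ have no common zero.
\end{defn}

A pair in $\Sigma'$ has surjective section. So it is just a curve $C$ of genus four, with
\begin{equation}\label{eq:double}
\II_C=\ker\bigl(\II_D\to\OO_L(1)\bigr),\qquad x\mapsto a,\quad f\mapsto b .
\end{equation}
Here $D$ is the sum of $L$ and a plane quartic. If the quartic does not contain $L$, then $C$ is its union with a double structure on $L$.

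\begin{prop}\label{prop:perturb}
Every pair in $\PT$ whose curve has type \textup{(b)} is a limit of transverse pairs or of pairs in $\Sigma'$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:converse} we may perturb the solution. Restriction of forms to $L$ is linear and surjective, so it is enough to perturb the restrictions, and we regard all forms as binary forms. The pair is transverse as soon as
\begin{equation}\tag{$*$}
x\ne0,\text{ the zero $p$ of $x$ is not in $Z$, and }(a(p),b(p))\ne(0,0).
\end{equation}
Indeed, its curve then contains the sextic $D\cup L$. At $p$, the section $\bar s$ generates $\bar\FF$, and one of $xs$, $fs$ generates $\OO_L(j-1)$.

\emph{Case $k=2$.} Here $a$ is a non-zero constant, so \eqref{eq:1} just determines $f_1,f_2$ from the other forms. Taking those general gives $(*)$.

\emph{Case $k=1$.} Keep the linear form $a$ fixed, and let $q$ be its zero. Then \eqref{eq:1} says that $xb_1-vc$ and $xb_2-uc$ vanish at $q$, and that $f_1,f_2$ are their quotients by $a$. So we may perturb the entries of
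\[
\begin{pmatrix}x&v&u\\ c&b_1&b_2\end{pmatrix}
\]
in any way that keeps the two minors containing the first column zero at $q$.

If $x(q)=c(q)=0$, preserve this and make the entries otherwise general. Then $p=q$ and $b=ub_1-vb_2$ is non-zero at $p$, which gives $(*)$. Otherwise the matrix has rank one at $q$. Perturb it, keeping rank one at $q$, so that $x(q)\ne0$. Then $a(p)\ne0$, and adding a small multiple of $a$ to $u$ makes $u(p)\ne0$. Again $(*)$ holds.

\emph{Case $k=0$.} If $x=0$, then $f=0$, and general $a,b$ give a point of $\Sigma'$. If $x\neq0$, it divides $f$ or $a$. So for some form $e$,
\[
(f,b)=(xe,ae)\qquad\text{or}\qquad(a,b)=(xe,fe).
\]
Perturb $a$ in the first case to get $a(p)\ne0$, and perturb $e,f$ in the second to get $b(p)\ne0$.
\end{proof}

\section{Extra points on the Hilbert scheme side}\label{sec:points}

Let $Y\in\HS$ be a subscheme whose curve $C$ has type (b), and put $n=n(Y)$. Apply Lemma \ref{lem:split} to the pair $(\OO_C,1)$. Then $k=0$ and $j=2-n$, so $n\le2$. The sheaf $\II_D/\II_C=\OO_L(j-1)$ is generated by the images $a,b$ of $x,f$. So $a,b$ have no common zero, and $fa=xb$ on $L$. This equation is equivalent to
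\begin{equation}\label{eq:e}
(x,f)|_L=e\,(a,b)\quad\text{for a form $e$ of degree }n-1.
\end{equation}
If $n=0$, then $e=0$ and $Y\in\Sigma'$. For the rest of this section let $n=1$ or $2$, and put
\[
E=\ker\bigl(\OO(-1)\oplus\OO(-5)\xrightarrow{(a,b)}\OO_L(j-1)\bigr).
\]

\begin{lem}\label{lem:quot}
The scheme $\Quot^n(E)$ of quotients $E\to T$ of length $n$ is irreducible. For each such quotient, $H^0(E(6))\to H^0(T(6))$ is surjective.
\end{lem}

\begin{proof}
As $E$ is locally free off $L$, the quotients supported at $n$ distinct points off $L$ form an irreducible set. We show that every quotient $T$ is a limit of these.

Choose an affine chart containing the support of $T$, with coordinates $t,y,z$ such that $L=V(y,z)$. The row $(a,b)$ is unimodular over $\C[t]$, so $E\cong\II_L\oplus\OO$ on this chart. Thus $E$ has generators $e_1,e_2,e_3$ and the single relation $ye_1=ze_2$. Commuting matrices of size $n\le2$ are polynomials in a single cyclic matrix. We can therefore write $T=\C[\tau]/(\pi)$, with $\pi$ monic of degree $n$, and represent $t,y,z$ and the images of $e_1,e_2,e_3$ by six polynomials in $\tau$. Apart from surjectivity, which is open, the only condition on these data is
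\[
\pi\ \text{ divides }\ \delta=ye_1-ze_2 .
\]
After adding multiples of $\pi$ to $y$ and $e_1$, we may assume $\delta\ne0$. Perturb the six polynomials to general ones of degree at most $N$, for a fixed large $N$. Then $\delta$ has simple roots, $t$ separates them, and $y,z$ have no common root. By continuity of roots, the new $\delta$ has a monic factor of degree $n$ close to $\pi$. It defines a nearby quotient supported at $n$ distinct points off $L$.

For the second claim, if $n=1$ the sequence $0\to\II_L(5)\oplus\II_L(1)\to E(6)\to\OO_L\to0$ shows that $E(6)$ is globally generated. If $n=2$, then $a$ is a non-zero constant, so $E\cong\II_L(-1)\oplus\OO(-5)$ and $E(5)$ is globally generated. The image of $H^0(E(5))$ in $T$ then generates $T$ as a module. As $T$ has length two, the products of this image with linear forms span $T$.
\end{proof}

\begin{prop}\label{prop:detach}
The subscheme $Y$ is a limit of unions of a plane quintic, a line not in its plane, and $n$ floating points.
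\end{prop}

\begin{proof}
Let $X$ be the set of pairs $(T,\sigma)\in\Quot^n(E)\times H^0(E(6))$ such that $\sigma$ maps to zero in $T(6)$. By Lemma \ref{lem:quot}, $X$ is a vector bundle over an irreducible base. Write $\sigma=(f',-x')$, and restrict to the open set where $D'=V(x',f')$ is a curve. There the Koszul complex identifies the cokernel of $\sigma\colon\OO(-6)\to E$ with
\[
\II_{C'}=\ker\bigl(\II_{D'}\to\OO_L(j-1)\bigr),
\]
the ideal of a sextic curve of genus $4+n$. So $\ker(\II_{C'}\to T)$ defines a morphism from this open set to $\HS$, whose image contains $Y$.

Consider the open conditions that $x'|_L\ne0$ and that $T$ is supported at $n$ distinct points off $C'$. They can be satisfied: take $e\ne0$ in \eqref{eq:e}, and add $n$ floating points to the resulting curve. Hence they hold on a dense subset of $X$. There $C'=D'\cup L$, as required.
\end{proof}

\section{The space of stable pairs}

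We now parametrize the loci found above. Note that a non-planar sextic curve contains at most one plane quintic: two quintics in one plane would make it planar, and two in different planes have a union of degree at least nine.

\smallskip
\emph{Complete intersections.} These are determined by a quadric and a cubic modulo the quadric. So their locus $\Sigma_{ci}$ is the bijective image of a dense open subset of a $\P^{15}$-bundle over $|\OO(2)|$. This is row (1).

\smallskip
\emph{Transverse pairs.} Such a pair equals $\OO_{D\cup L}$ near $p$, and $D$ and $L$ are disjoint away from $p$. By Theorem \ref{thm:plane}, it is given by $D\cup L$, a divisor of degree $i$ on $L\setminus\{p\}$, and a subscheme $Z\subset D\setminus\{p\}$ of length $k$. The genus of $D\cup L$ is $6$ if $p\in D$ and $5$ otherwise, so $i+k$ is $2$ or $1$ accordingly. Let $\Sigma_{i,k}$ be the set of these pairs.

The quintic must contain $Z$, and also $p$ if $i+k=2$. These are $k+(i+k-1)\le3$ independent linear conditions. So $\Sigma_{i,k}$ is the bijective image of a dense open subset of a $\P^{21-i-2k}$-bundle over an open subset of $\UU^{(i)}\times\Fl_k$. It is irreducible, of dimension
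\[
(21-i-2k)+(4+i)+(3+2k)=28 .
\]
The values $(i,k)=(0,2),(1,1),(0,1),(2,0),(1,0)$ give rows (2)--(6). In row (5) the two points are unordered, but this does not affect the birational type: both $\UU^{(2)}$ and $\UU\times_{\Gr}\UU$ are birational to $\Gr\times\P^2$.

\smallskip
\emph{The locus $\Sigma'$.} A curve $C\in\Sigma'$ determines $D$. So it determines $P$, $L$ and, up to a scalar, the map in \eqref{eq:double}. In particular it determines the flag $(V(a)\subset P)\in\Fl_2$. Fix this flag, and with it $L$, $x$ and $a$. Then $C$ determines, and is determined by,
\[
(f,b)\in H^0(\II_L(5))\oplus H^0(\OO_L(6))
\]
up to a common scalar and modulo $H^0(\OO(4))\cdot(x,a)$. The quotient space has dimension $50+7-35=22$. So $\Sigma'$ is the bijective image of a dense open subset of a $\P^{21}$-bundle over $\Fl_2$, of dimension $28$. This is row (7).

\smallskip
\emph{Planar pairs.} A subscheme of length six imposes independent conditions on plane sextics. By Theorems \ref{thm:Fog} and \ref{thm:plane}, the locus $\Sigma_{pl}$ of pairs of type (c) is the bijective image of a $\P^{21}$-bundle over $\Fl_6$. It is closed and irreducible, of dimension $36$. This is row (8).

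\begin{thm}\label{thm:PT}
The closures of these eight loci are the irreducible components of $\PT$. In particular, Theorem \ref{main:PT} is true.
\end{thm}

\begin{proof}
The closures are irreducible, and they cover $\PT$ by Propositions \ref{prop:curves} and \ref{prop:perturb}. It remains to see that none contains another. The locus $\Sigma_{pl}$ is closed, is disjoint from the other loci, and has the largest dimension. The six loci of dimension $28$ are constructible and pairwise disjoint, so their closures are distinct. By dimension, none lies in the closure of $\Sigma_{ci}$. Finally, the pairs $(\OO_C,1)$ with $C$ smooth form an open set that meets $\Sigma_{ci}$ and none of the other seven loci.
\end{proof}

\section{The Hilbert scheme}

Let $\HS_{CM}$ and $\HS'_{CM}$ be the closures in $\HS$ of $\Sigma_{ci}$ and $\Sigma'$. The curves $D\cup L$ with $L\not\subset P$ form an irreducible family of dimension $27$ in genus $5$, and one of dimension $26$ in genus $6$. Plane sextics form an irreducible family of dimension $30$. Adding $1$, $2$ and $6$ floating points respectively, and taking closures, we obtain irreducible sets $\HS_1$, $\HS_2$ and $\HS_6$ of dimensions $30$, $32$ and $48$.

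\begin{thm}\label{thm:HS}
These five sets have the properties stated in Theorem \ref{main:HS}.
\end{thm}

\begin{proof}
By Proposition \ref{prop:curves} and Section \ref{sec:points}, every $Y\in\HS$ either has $n(Y)\le2$ and lies in one of the first four sets, or has $n(Y)=6$ and contains a plane sextic.

The set where $n\ge m$ is closed. Indeed, it is the image of the projective scheme of flags $Y'\subset Y$ in which $Y'$ has Hilbert polynomial $6t-3-m$. On the first four sets the general values of $n$ are $0,0,1,2$, and the dimensions are $24,28,30,32$. So none of them lies in the closed set where $n=6$, and the only possible inclusion among them is $\HS_{CM}\subset\HS'_{CM}$. This fails because smoothness is open and the curves in $\Sigma'$ are non-reduced. Hence all four are components.

The universal family is \'etale over $\HS$ at a floating point, so having at least six floating points is an open condition. It forces $n=6$, and so $\HS_6$ is the closure of an irreducible open subset of $\HS$. It is therefore a component.
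\end{proof}

This completes the proofs of the two main theorems.

\subsection*{A complement: there are no further components}
The following argument follows the dimension count of Brun and Hirschowitz recalled in \cite[\S4]{HaS}. It needs two more known facts.
\begin{enumerate}
\item[(i)] The variety of commuting triples of $6\times6$ matrices is irreducible \cite{JS}. Hence $Q=\Quot^6(\OO(-1)\oplus\OO(-6))$ is irreducible, of dimension $24$.
\item[(ii)] For $1\le k\le6$, the subschemes of length $k$ supported at a given point form a family of dimension $k-1$ in the plane \cite{Bri} and $2k-2$ in three-space \cite[\S3]{JK}.
\end{enumerate}

\begin{prop}\label{prop:H6}
Every $Y\in\HS$ containing a plane sextic lies in $\HS_6$.
\end{prop}

\begin{proof}
Fix the plane $P=V(x)$. Write a point of $Q$ as a sheaf $T$ with generators $a,b$, and define $J\subset Q\times H^0(\OO(6))$ by $fa=xb$. On the open set where $x\nmid f$, the sheaf $T$ is a quotient of $\II_{V(x,f)}$. This open set maps onto the locus of those $Y$ whose sextic lies in $P$. So it suffices to show that $J$ is irreducible.

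As $J$ is locally cut out by six equations and $h^0(\OO(6))=84$, each of its components has dimension at least $18+84$. Let $\OO_W\subset T$ be the subsheaf generated by $a$, and write $T/\OO_W=\OO_Z$. On $J$ we have $Z\subset P$. For a given point of $Q$, the possible $f$, if there are any, form an affine space whose codimension is the length of $W$. The part of $J$ where $Z=\emptyset$ is thus an affine bundle over an open subset of $Q$, and is irreducible. We show that the rest has dimension less than $18+84$.

Given $W$ and $Z$, the point of $Q$ is determined by the map $\II_Z\to\OO_W$, $r\mapsto rb$. Consider a point of the support of $T$ at which $W$ and $Z$ have lengths $k$ and $m$, and let $\eta$ be the dimension of $\Hom(\II_Z,\OO_W)$ there. By (ii), the number of parameters at this point, less the $k$ conditions on $f$, is at most
\[
2k+1\ \text{ if }m=0,\qquad m+1\ \text{ if }k=0,\qquad k+m-1+\eta\ \text{ if }k,m>0 .
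\]
We claim that $\eta\le2k+2m$ in the last case. Then each contribution is at most $3(k+m)$, strictly so if $m>0$, and the total is less than $18$.

To prove the claim, let $\mu$ denote the minimal number of local generators, so that $\eta\le k\mu(\II_Z)$. The ideal of a local scheme of length at most five has $\mu\le4$ if the scheme lies on a smooth surface. Otherwise the scheme has Hilbert function $(1,3)$ or $(1,3,1)$, and $\mu\le6$. Recall that $k+m\le6$. If $m\ge3$, then $\eta\le4k\le2k+2m$. If $m=2$, then $\eta\le3k\le2k+4$. If $m=1$, the Koszul complex of the point tensored with $\OO_W$ gives $\eta=k-1+\mu(\II_W)\le2k+2$.
\end{proof}

\end{document}
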